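\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix]{xy}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bT}{\mathbb T}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bU}{{\bs U}}
\newcommand{\bV}{{\bs V}}
\newcommand{\bX}{{\bs X}}
\newcommand{\bvp}{{\bs\varphi}}
\newcommand{\tp}{{\tilde p}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\hO}{\hat{\mathcal O}}
\newcommand{\dd}{{\rm d}_{dR}}
\renewcommand{\d}{{\rm d}}
\newcommand{\pd}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\bSpec}{\mathbf{Spec}}
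\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}
\title{A short proof of the `Darboux Theorem' for\\ shifted symplectic derived Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben-Bassat, Brav, Bussi and Joyce showed that a $k$-shifted symplectic derived Artin stack with $k<0$ has, near each point, a minimal smooth atlas on which the symplectic structure takes an explicit `Darboux form'. We give a short, self-contained proof of the full statement, for all $k<0$ at once. It has three steps:
\smallskip

\noindent{\bf(a)} A minimal atlas is cut out of an arbitrary one by a single dg-ideal.
\smallskip

\noindent{\bf(b)} The symplectic form is exact on this atlas. This follows from a Koszul complex and a lemma of commutative algebra about closed $1$-forms.
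\smallskip

\noindent{\bf(c)} Darboux coordinates and the Hamiltonian are read off from a primitive.
\smallskip

The Darboux Theorem for derived schemes is not assumed, and no cyclic homology is used. When $k=-1$, step (b) also produces the d-critical structure on the classical truncation.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

Shifted symplectic structures were introduced by Pantev, To\"en, Vaqui\'e and Vezzosi \cite{PTVV}. For negative shifts they have explicit local models. These were found for derived schemes by Brav, Bussi and Joyce \cite{BBJ} and by Bouaziz and Grojnowski \cite{BoGr}, and for derived Artin stacks by Ben-Bassat, Brav, Bussi and Joyce \cite{BBBJ}. This paper gives an elementary proof of the last of these results, \cite[Th.~1.1]{BBBJ}, in its detailed form \cite[Th.~2.10]{BBBJ}. The terminology is recalled in \S\ref{s2}.

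\begin{thm}
\label{main}
Suppose $(\bX,\om_\bX)$ is a $k$-shifted symplectic derived Artin $\K$-stack with $k<0$. Let $p\in\bX(\K)$, and put $n=\dim H^1(\bL_\bX|_p)$. Then there exist:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\bf(a)}] Standard form cdgas $A,B$, with spectra $\bU=\bSpec A$ and $\bV=\bSpec B$.
\item[{\bf(b)}] A smooth morphism $\bvp:\bU\to\bX$ of relative dimension $n$, which is the least possible for an atlas at $p$.
\item[{\bf(c)}] An inclusion of cdgas $B\subseteq A$, with $A$ free over $B$ on $n$ generators $w_1,\ldots,w_n$ of degree $k-1$. The induced morphism $\bs i:\bU\to\bV$ is an isomorphism on classical truncations.
\item[{\bf(d)}] A point $\tp\in\bU(\K)$ over $p$ at which $A$ and $B$ are minimal.
\item[{\bf(e)}] An equivalence $\bL_{\bU/\bV}\simeq\bT_{\bU/\bX}[1-k]$, induced by the homotopy in {\bf(f)}.
\item[{\bf(f)}] A $k$-shifted symplectic structure $\om_B=(\om^0,0,0,\ldots)$ on $\bV$ in Darboux form, and a homotopy $\bvp^*(\om_\bX)\sim\bs i^*(\om_B)$ of $k$-shifted closed $2$-forms.
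\end{itemize}
\end{thm}

The proof in \cite{BBBJ} is built on three parts of \cite{BBJ}. The first is the existence of minimal models for derived schemes \cite[Th.~4.1]{BBJ}, applied once before and once after slicing an atlas. The second is the exactness of negatively shifted closed $2$-forms \cite[Prop.~5.7]{BBJ}. This is the deepest step: it passes through cyclic homology and results of Goodwillie \cite{Good} and Emmanouil \cite{Emma}. The third is the choice of coordinates in \cite[\S 5.6]{BBJ}.

There are other approaches. Bouaziz and Grojnowski \cite{BoGr} integrate a Lagrangian foliation, and also use Goodwillie's theorem. Fu \cite{Fu} treats $k=-1$ for derived schemes by derived foliations and infinitesimal cohomology, with a view to positive characteristic. Park \cite{Park} obtains local models for families and higher stacks from his theory of symplectic pushforwards, taking the exactness of the form, or a generalization of it, as an input.

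Here all three steps are proved directly, and no theorem of these papers is used. Beyond the foundations listed in \S\ref{s21}, we need only textbook commutative algebra. The simplifications, and the sources of the ideas, are as follows.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item In \S\ref{s31} one quotient both slices the atlas and makes it minimal. Dividing out contractible pairs is familiar from Sullivan's minimal models. The point here is that no map has to be proved a quasi-isomorphism, as smoothness over $\bX$ is checked on a single cotangent fibre.
\item In \S\ref{s32}--\S\ref{s33} exactness is proved without cyclic homology. Lemma \ref{koszul} is a form of the comparison theorem of Feigin and Tsygan \cite{FeTs}, see also Bhatt \cite{Bhat}; its proof carries out an idea sketched by Eugster and Pridham \cite[\S 3.5]{EuPr}. The case $k=-1$ needs in addition the existence part of Proposition \ref{primitive}. That statement is known, and over $\mathbb C$ can be deduced from the analytic work of Bloom and Herrera \cite{BlHe}. Our proof, for which we know no reference, turns integration into a linear problem by using the differential powers of an ideal, as in the Zariski--Nagata theorem \cite[\S 3.9]{Eise}.
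\item In \S\ref{s34}--\S\ref{s35} the residue of $k$ modulo $4$ matters only for one use of the Gram--Schmidt process. Taking the coefficients of a primitive as coordinates is an idea from \cite[\S 5.6]{BBJ}, and the graded Cartan calculus is standard, see Roytenberg \cite{Royt}.
\end{itemize}

The primitive of Proposition \ref{primitive} is canonical. In \S\ref{s4} we use this to recover \cite[Th.~1.2]{BBBJ} without comparing Darboux atlases on their overlaps:

\begin{cor}
\label{dcrit}
If $k=-1$, then $X=t_0(\bX)$ carries a natural d-critical structure $s$ in the sense of Joyce {\rm\cite{Joyc}}.
\end{cor}

We do not revisit the further applications in \cite{BBBJ}, to canonical bundles, perverse sheaves and motives.
\medskip

\noindent{\bf Conventions and notation.} The field $\K$ is algebraically closed of characteristic zero. Cdgas $A,B,C$ lie in degrees $\le 0$, and $|a|$ is the degree of $a$. As in \cite{BBBJ}, derived Artin stacks are locally finitely presented, and their classical truncations are ordinary Artin stacks. Points are $\K$-points.

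\section{Background on derived stacks and `Darboux form'}
\label{s2}

We list the foundational facts we need in \S\ref{s21}. Then \S\ref{s22}--\S\ref{s23} set out the definitions from \cite{BBBJ,BBJ,PTVV} which occur in Theorem \ref{main}.

\subsection{Derived Artin stacks}
\label{s21}

Our reference is To\"en and Vezzosi \cite{ToVe}. Let $p$ be a point of a derived Artin $\K$-stack $\bX$.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] The cotangent complex $\bL_\bX$ is perfect, and $H^i(\bL_\bX|_p)=0$ for $i>1$.
\item[(ii)] A morphism $\bvp:\bU\to\bX$ from a finitely presented affine derived scheme gives a fibre sequence of perfect complexes
\begin{equation}
\bvp^*(\bL_\bX)\longrightarrow\bL_\bU\longrightarrow\bL_{\bU/\bX}.
\label{triangle}
\end{equation}
It is smooth of relative dimension $n$ exactly when $\bL_{\bU/\bX}$ is a vector bundle of rank $n$. By Nakayama's Lemma, this holds near a point $\tp$ as soon as $H^*(\bL_{\bU/\bX}|_\tp)$ is $\K^n$ placed in degree $0$.
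\item[(iii)] The point $p$ lifts along some smooth morphism $\bSpec C\to\bX$ with $C$ finitely presented, which means that ${\rm Map}(C,-)$ preserves filtered colimits. For such $C$, the algebra $H^0(C)$ is finitely generated, and each $H^i(C)$ is a finite module over it.
\item[(iv)] Any cdga whose cohomology has these two finiteness properties has a {\it Tate resolution}: a cofibrant model which is free, as a graded algebra, on finitely many generators in each degree. It is built by adjoining generators one degree at a time.
\end{itemize}

\subsection{`Standard form' cdgas and coordinates}
\label{s22}

\begin{dfn}
Call a cdga $A$ {\it quasi-free} if $A^0$ is a smooth $\K$-algebra and $A$ is free over $A^0$, as a graded algebra, on finitely many generators in each negative degree. It is of {\it standard form} if there are finitely many generators in all. {\it Coordinates} on $A$ consist of \'etale coordinates on the whole of $\Spec A^0$ together with such free generators. The K\"ahler differentials $\Om^1_A$ of a quasi-free cdga represent its cotangent complex.

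Let $\tp$ be a point of $\bSpec A$, and $\fm$ the kernel of the corresponding morphism $A\to\K$. Then $\Om^1_A|_\tp=\fm/\fm^2$. We say $A$ is {\it minimal} at $\tp$ if this complex has zero differential. Equivalently, the number of coordinates of each degree $j$ has its least possible value $\dim H^j(\bL_A|_\tp)$.

To {\it shrink} $A$ is to replace it by $A\otimes_{A^0}R$ for an \'etale $A^0$-algebra $R$, with a chosen lift of $\tp$. This changes neither $\fm/\fm^2$ nor the property of being of standard form.
\end{dfn}

\begin{lem}
\label{coords}
Let $A$ be quasi-free, and write $A_\tp$ for its localization at the maximal ideal $\fm^0\subset A^0$. Suppose some homogeneous elements of $\fm$ map to a basis of $\fm/\fm^2$. Then those of degree $0$ are a regular system of parameters of $A^0_\tp$, and the others freely generate $A_\tp$ over $A^0_\tp$. If $A$ is of standard form, they become coordinates on $A$ after shrinking.
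\end{lem}

\begin{proof}
Degree $0$ is clear. In degree $-i<0$, the new elements are obtained from the old generators of degree $-i$ by applying a square matrix over $A^0$ invertible at $\tp$, and adding polynomials in generators of degree $>-i$. Once these matrices are inverted, the $A^0$-algebra endomorphism taking old to new is surjective, by induction on $i$. It is then bijective, as each $A^{-i}$ is a finite $A^0$-module. In the standard form case only finitely many determinants need inverting.
\end{proof}

\subsection{Shifted symplectic structures in `Darboux form'}
\label{s23}

Let $A$ be quasi-free. An element of $(\La^r\Om^1_A)^i$ has {\it internal degree} $i$ and {\it total degree} $i+r$, and signs are governed by the total degree. The algebra $\La^*\Om^1_A$ has anticommuting differentials $\d$ and $\dd$. Put
\begin{equation*}
\DR(A)^m=\textstyle\prod_{r\ge 0}(\La^r\Om^1_A)^{m-r},\qquad D=\d+\dd,
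\end{equation*}
and let $F^2\subseteq\DR(A)$ be the subcomplex where $r\ge2$.

A {\it $k$-shifted closed $2$-form} on $\bSpec A$ is a cocycle $\om=(\om^0,\om^1,\ldots)$ of degree $k+2$ in $F^2$, so that $\om^i\in(\La^{2+i}\Om^1_A)^{k-i}$. A {\it homotopy} $\om\sim\om'$ is an element $\gamma\in F^2$ with $\om-\om'=D\gamma$. Forms on stacks are defined by descent \cite{PTVV}, and can be pulled back. A closed $2$-form on $\bX$ is {\it symplectic} if contraction with $\om^0$ is an equivalence $\bT_\bX\to\bL_\bX[k]$.

\begin{dfn}
\label{darboux}
Let $B$ be of standard form, and $\om_B=(\om^0,0,\ldots)$ a $k$-shifted closed $2$-form on $\bSpec B$, with $k<0$. We say $\om_B$ is in {\it Darboux form} if the following two conditions hold.

Firstly, $B$ has coordinates $x^{-i}_j,y^{k+i}_j$ for $0\le i\le -k/2$, $1\le j\le m_i$, with degrees given by the upper indices, and $z_1,\ldots,z_l$ of degree $k/2$, such that
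\begin{equation}
\om^0=\textstyle\sum_{i,j}\dd y^{k+i}_j\,\dd x^{-i}_j+\sum_a\dd z_a\,\dd z_a.
\label{omega}
\end{equation}
Here $m_{-k/2}=0$ if $k\equiv2\bmod 4$, and $l=0$ otherwise. In particular $\om_B$ is symplectic.

Secondly, there is a {\it Hamiltonian} $H\in B^{k+1}$ with
\begin{gather}
\d x^{-i}_j=\frac{\pd H}{\pd y^{k+i}_j},\qquad
\d y^{k+i}_j=\epsilon_i\frac{\pd H}{\pd x^{-i}_j},\qquad
\d z_a=\frac12\frac{\pd H}{\pd z_a},
\label{hamilton}\\
\sum_{i,j}\epsilon_i\frac{\pd H}{\pd x^{-i}_j}\frac{\pd H}{\pd y^{k+i}_j}
+\frac14\sum_a\Bigl(\frac{\pd H}{\pd z_a}\Bigr)^2=0.
\label{master}
\end{gather}
Derivatives are defined by $\dd H=\sum_t\dd t\,\frac{\pd H}{\pd t}$, summed over the coordinates $t$, and $\epsilon_i=(-1)^{(i+1)(k+1)}$ is the Koszul sign for exchanging $\dd x^{-i}_j$ and $\dd y^{k+i}_j$. In terms of the Poisson bracket of $\om^0$, these equations read $\d=\{H,-\}$ and $\{H,H\}=0$.
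\end{dfn}

For odd $k$ all $\epsilon_i=1$, and these are the formulae of \cite[Th.~2.10(a)]{BBBJ}. For even $k$ they are the analogues meant in \cite[Th.~2.10(c)]{BBBJ}, with the Koszul signs written out. When $k\equiv 2\bmod4$ this is called `strong Darboux form' there.

\section{Proof of Theorem \ref{main}}
\label{s3}

We construct the atlas in \S\ref{s31}, prove exactness in \S\ref{s32}--\S\ref{s33}, and choose coordinates in \S\ref{s34}. These three steps are independent of one another, and are combined in \S\ref{s35}.

\subsection{Minimal atlases}
\label{s31}

\begin{prop}
\label{atlas}
Let $p$ be a point of a derived Artin $\K$-stack $\bX$. There are a standard form cdga $A$, minimal at a point $\tp$, and a smooth morphism $\bvp:\bU=\bSpec A\to\bX$ with $\bvp(\tp)=p$, for which \eqref{triangle} induces isomorphisms
\begin{equation}
H^i(\bL_\bX|_p)\cong H^i(\bL_\bU|_\tp)\quad(i\le0),\qquad
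H^0(\bL_{\bU/\bX}|_\tp)\cong H^1(\bL_\bX|_p).
\label{isos}
\end{equation}
\end{prop}

\begin{proof}
By \S\ref{s21}(iii),(iv), choose a smooth morphism $\bSpec C\to\bX$ and a point $q$ over $p$, with $C$ a finitely presented Tate resolution. Let $\fm\subset C$ be the ideal of $q$, and $W=\fm/\fm^2$. By \eqref{triangle}, the map $H^i(\bL_\bX|_p)\to H^i(W)$ is bijective for $i<0$ and injective for $i=0$. So there is a splitting of graded vector spaces
\begin{equation*}
W=M\oplus S\oplus\d S\oplus S',
\end{equation*}
where $S$ is a complement to the cocycles, $M$ consists of cocycles representing the image of $H^{\le0}(\bL_\bX|_p)$, and $S'$ lies in degree $0$. As $\bL_\bX$ is perfect, $M$ is finite-dimensional.

Lift homogeneous bases of $M,S,S'$ to elements $e_a,s_b,s'_c$ of $\fm$. The ideal generated by all $s_b,\d s_b,s'_c$ is closed under $\d$, since $\d s'_c\in C^1=0$. Let $A'$ be the quotient of $C_q$ by this ideal. Lemma \ref{coords} applies to the elements $e_a,s_b,\d s_b,s'_c$. It shows that $A'^0$ is the local ring of a smooth variety at a point $\tp$, and that $A'$ is free over $A'^0$ on the finitely many $e_a$ of negative degree.

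Clearing the denominators in the $\d e_a$, we find a standard form cdga $A\subseteq A'$ with $A'=A_\tp=\varinjlim_{f(\tp)\ne0}A[f^{-1}]$. As $C$ is finitely presented, $C\to A'$ factors up to homotopy through $A$, after shrinking. This gives $\bvp:\bU=\bSpec A\to\bSpec C\to\bX$ with $\bvp(\tp)=p$.

Now $\bL_\bU|_\tp=W/(S\oplus\d S\oplus S')\cong M$ has zero differential. So $A$ is minimal at $\tp$, and the first part of \eqref{isos} holds. The long exact sequence of \eqref{triangle} then gives the second part, and shows that $H^i(\bL_{\bU/\bX}|_\tp)=0$ for $i\ne0$. By \S\ref{s21}(ii), $\bvp$ is smooth after shrinking.
\end{proof}

The relative dimension of $\bvp$ is $n=\dim H^1(\bL_\bX|_p)$. No atlas at $p$ has smaller relative dimension, because $H^0(\bL_{\bU/\bX}|_\tp)\to H^1(\bL_\bX|_p)$ is always surjective.

\subsection{Primitives of closed 1-forms on formal neighbourhoods}
\label{s32}

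This subsection involves no derived geometry. Let $R$ be a smooth $\K$-algebra with \'etale coordinates $x_1,\ldots,x_m$, and write $\pd_i=\pd/\pd x_i$. Let $I\subseteq R$ be an ideal, $\hat R$ the $I$-adic completion, and $\hat\Om^*=\hat R\otimes_R\La^*\Om^1_R$ the completed de Rham complex.

\begin{prop}
\label{primitive}
If $\alpha\in I\hat\Om^1$ is closed, then $\alpha=\dd h$ for a unique $h\in\sqrt I\,\hat R$.
\end{prop}

\begin{proof}
Replacing $I$ by $\sqrt I$ does not change $\hat R$, so assume $I$ is radical. Below $q$ runs over the points of $\Spec R/I$, and $\hO_q$ is the completion of $R$ at $q$. It is a power series ring in the $x_i-x_i(q)$, it is flat over $R$, and it receives a map from $\hat R$. Faithful flatness of $R_q\to\hO_q$ gives:
\begin{itemize}
\item[$(*)$] If $N$ is an $R$-module killed by a power of $I$, then $N\to\prod_qN\otimes_R\hO_q$ is injective.
\end{itemize}

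Let $h_q\in\hO_q$ be the unique power series with $\dd h_q=\alpha$ and $h_q(q)=0$. Any $h$ as in the proposition has image $h_q$ in $\hO_q$, so uniqueness follows from $(*)$ for the modules $R/I^r$. For existence we must assemble the $h_q$ into an element of $\hat R$.
\smallskip

\noindent{\bf Step 1: $h_q\in I\hO_q$.} The ideal $I\hO_q$ is radical, by Chevalley's theorem that the completed local rings of a reduced $\K$-scheme of finite type are reduced \cite[\S 32]{Mats}. So if $h_q\notin I\hO_q$, we can choose a prime $\mathfrak P\supseteq I\hO_q$ maximal among those not containing $h_q$. In the complete local domain $\hO_q/\mathfrak P$, the element $h_q$ is a nonzero nonunit lying in every nonzero prime. By Krull's principal ideal theorem this domain has dimension one, so its normalization is $\K[[t]]$.

We obtain a local homomorphism $\gamma:\hO_q\to\K[[t]]$ with $\gamma(I)=0$ and $\gamma(h_q)\ne0$. But $\pd_ih_q\in I\hO_q$, so $\frac{\d}{\d t}\gamma(h_q)=0$ by the chain rule. As $\gamma(h_q)$ has no constant term, it is zero, a contradiction.
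\smallskip

\noindent{\bf Step 2: a filtration on which $\dd$ is linear.} Define ideals $I=I_1\supseteq I_2\supseteq\cdots$ by
\begin{equation*}
I_{r+1}=\Ker\bigl(\delta_r:I_r\longrightarrow\Om^1_R/I_r\Om^1_R\bigr),\qquad\delta_r(g)=[\dd g].
\end{equation*}
The Leibniz rule shows that $\delta_r$ is $R$-linear, and that $I^r\subseteq I_r$. We claim that conversely each $I^s$ contains some $I_r$, so that the $I_r$ define the $I$-adic topology.

Let $\fp\supseteq I$ be prime, and let $t_1,\ldots,t_c$ be a regular system of parameters of $R_\fp$. As $\mathop{\rm char}\K=0$, the $\dd t_j$ are part of a basis of $\Om^1_{R_\fp}$. Hence there is a derivation $\nu=\sum_ia_i\pd_i$ with $a_i\in\fp R_\fp$ and $\nu(t_j)=t_j$ for all $j$. It acts on $\fp^rR_\fp/\fp^{r+1}R_\fp$ as multiplication by $r$. If $I_r\subseteq\fp^rR_\fp$ and $g\in I_{r+1}$, then $g$ and all $\pd_ig$ lie in $\fp^rR_\fp$, so
\begin{equation*}
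rg\equiv\nu(g)\equiv0\mod\fp^{r+1}R_\fp.
\end{equation*}
By induction $I_r\subseteq\fp^rR_\fp$ for all $r\ge 1$. Thus any $\fp$-primary ideal contains $I_r$ for large $r$, and a primary decomposition of $I^s$ proves the claim.
\smallskip

\noindent{\bf Step 3: successive approximation.} We construct $g_r\in I$ such that $h_q-g_r\in I_r\hO_q$ for all $q$. By Step 1 we can start with $g_1=0$. Suppose $g_r$ is given. By flatness and the Leibniz rule, $\delta_r\otimes\hO_q$ is the map on $I_r\hO_q$ induced by $\dd$, and its kernel is $I_{r+1}\hO_q$. It sends $h_q-g_r$ to the class of $\alpha-\dd g_r$.

Therefore the image of $\alpha-\dd g_r$ in $\Coker\delta_r$ vanishes after tensoring with each $\hO_q$, and so is zero by $(*)$. Choose $e\in I_r$ with $\delta_r(e)=[\alpha-\dd g_r]$, and put $g_{r+1}=g_r+e$. Then $h_q-g_{r+1}$ lies in the kernel $I_{r+1}\hO_q$, as required.

By construction $g_{r+1}-g_r\in I_r$ and $\alpha-\dd g_{r+1}\in I_r\hat\Om^1$. So by Step 2 the $g_r$ converge to some $h\in I\hat R$ with $\dd h=\alpha$.
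\end{proof}

\subsection{Negatively shifted closed 2-forms are exact}
\label{s33}

Let $A$ be quasi-free, with \'etale coordinates $x_1,\ldots,x_m$ on $R=A^0$. We use the notation of \S\ref{s32} for the ideal $I=\d(A^{-1})$.

\begin{lem}
\label{koszul}
There is a quasi-isomorphism of dg-algebras $\pi:\DR(A)\to\hat\Om^*$ extending $R\to\hat R$. If all components of $\om\in\DR(A)$ have negative internal degree, then $\pi(\om)\in I\hat\Om^*$.
\end{lem}

\begin{proof}
Write $\xi_a$ for the generators of $A$ of degree $-1$, and $\eta_b$ for those of lower degree. Put
\begin{equation*}
f_a=\d\xi_a,\qquad u_a=\dd\xi_a,\qquad\theta_i=\dd x_i,\qquad v_b=D\eta_b=\dd\eta_b+\d\eta_b.
\end{equation*}
The $f_a$ generate $I$. Since $\d\eta_b\in A$, we may use $v_b$ in place of $\dd\eta_b$ as a generator, so $\La^*\Om^1_A$ is the free graded algebra $R[u,\theta,\xi,\eta,v]$. The $u_a$ have total degree $0$, the $\theta_i$ are odd and finite in number, and the other variables have negative total degree. Hence each total degree contains only finitely many monomials in $\theta,\xi,\eta,v$, and passing to $\DR(A)$ just replaces polynomials in $u$ by power series. Thus, as dg-algebras,
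\begin{equation*}
\DR(A)=P\otimes_\K\K[\eta,v],\qquad P=R[[u]][\theta,\xi],
\end{equation*}
where $D=\dd$ on $R[\theta]$, and $D\xi_a=u_a+f_a$, $Du_a=-\dd f_a$, $D\eta_b=v_b$.

Define $\pi$ to be the natural map on $R[\theta]$, to kill $\xi,\eta,v$, and to substitute $-f_a$ for $u_a$ in power series. The formulae for $D$ show that $\pi$ is a chain map. In characteristic zero $\K[\eta,v]$ has cohomology $\K$, so it is enough to show that $\pi|_P$ is a quasi-isomorphism.

Filter $P$ and $\hat\Om^*=\hat R[\theta]$ by the powers of the nilpotent ideal $(\theta)$. The associated graded map is a direct sum of shifted copies of
\begin{equation*}
\bigl(R[[u]][\xi],\ \xi_a\mapsto u_a+f_a\bigr)\longrightarrow\hat R.
\end{equation*}
The source is a Koszul complex. The $u_a+f_a$ are a regular sequence in $R[u]$, and $R[[u]]$ is flat over $R[u]$, so this complex resolves $R[[u]]/(u_a+f_a)$. That quotient is $\hat R$ by \cite[Th.~8.12]{Mats}. So $\pi$ is a quasi-isomorphism.

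Finally, $\d\eta_b\in A^{<0}\subseteq(\xi,\eta)$. So $\om$ as in the lemma lies in the ideal $(u,\xi,\eta,v)$, which $\pi$ maps into $I\hat\Om^*$.
\end{proof}

\begin{prop}
\label{exact}
Let $\om$ be a $k$-shifted closed $2$-form on $\bSpec A$, with $k<0$. Then there exist $\beta_0\in A^{k+1}$ and $\beta_1\in(\Om^1_A)^k$ with
\begin{equation}
\d\beta_0=0,\qquad\dd\beta_0+\d\beta_1=0,\qquad\om\sim(\dd\beta_1,0,0,\ldots).
\label{beta}
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{koszul}, $\pi(\om)$ is a closed element of $I\hat\Om^{k+2}$. If $k<-2$ it is zero for degree reasons. If $k=-2$ it is zero by uniqueness in Proposition \ref{primitive}, and if $k=-1$ it is exact by existence. As $\pi$ is a quasi-isomorphism, we can write $\om=D(\beta_0+\beta_1+\gamma)$ with $\beta_0\in A^{k+1}$, $\beta_1\in(\Om^1_A)^k$ and $\gamma\in F^2$. Comparing components gives \eqref{beta}, the homotopy being $\gamma$.
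\end{proof}

\subsection{`Darboux form' coordinates}
\label{s34}

\begin{prop}
\label{normal}
Let $B$ be of standard form, with a point $\tp$, and let $\beta\in(\Om^1_B)^k$ with $k<0$. Suppose the value of $\om^0=\dd\beta$ at $\tp$ is a nondegenerate element of $\La^2(\fm/\fm^2)$. Then after shrinking, $B$ has coordinates as in Definition {\rm\ref{darboux}} in which $\om^0$ is given by \eqref{omega}.
\end{prop}

\begin{proof}
Using Lemma \ref{coords}, choose coordinates lying in $\fm$. Write $x_j$ for those of degree $>k/2$, and $z_a$ for those of degree $k/2$, if there are any. Let $B_+$ be the graded subalgebra generated by $B^0$ and the $x_j$, and put
\begin{equation*}
N=\dd B+\textstyle\sum_jB\,\dd x_j\subseteq\Om^1_B.
\end{equation*}
As $\dd B_+\subseteq\sum_jB\,\dd x_j$, the Leibniz rule shows that $N$ is a $B_+$-module.

Expand $\beta$ in the differentials of the coordinates. For a coordinate of degree $<k/2$ the coefficient has degree $>k/2$, so it lies in $B_+$, and the term lies in $N$. The coefficient of $\dd z_b$ has degree $k/2$, so it lies in $B_++\sum_aB^0z_a$. Therefore
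\begin{equation}
\beta\equiv\textstyle\sum_{a,b}g_{ab}\,z_a\,\dd z_b\mod N,\qquad g_{ab}\in B^0.
\label{middle}
\end{equation}

Modulo $N$, the expression $z\,\dd z'$ is $B^0$-bilinear in $z,z'\in\bigoplus_aB^0z_a$. Since $\dd(zz')\in N$, it is symmetric if $k/2$ is odd and skew if $k/2$ is even. So we may take $(g_{ab})$ symmetric or skew accordingly, and it transforms by congruence under $B^0$-linear changes of the $z_a$. The matrix $(g_{ab}(\tp))$ is the block of $\om^0|_\tp$ in degrees $(k/2,k/2)$, and hence is invertible.

Apply the Gram--Schmidt process, shrinking $B$ to invert functions and, in the symmetric case, to take square roots of units. The right hand side of \eqref{middle} becomes $\sum_az_a\,\dd z_a$ if $k/2$ is odd, and $\sum_az_{2a}\,\dd z_{2a-1}$ if $k/2$ is even. It is zero if $k$ is odd. Call it $\sigma$. By the definition of $N$,
\begin{equation*}
\beta=\dd c+\textstyle\sum_jy_j\,\dd x_j+\sigma,\qquad\text{so}\qquad\om^0=\sum_j\dd y_j\,\dd x_j+\dd\sigma,
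\end{equation*}
for some $c\in B^k$ and $y_j\in B^{k-|x_j|}$.

Nondegeneracy at $\tp$ now says that the $y_j$ map to a basis of the part of $\fm/\fm^2$ in degrees $<k/2$. By Lemma \ref{coords}, the $x_j,y_j,z_a$ are coordinates after shrinking. If $k/2$ is even, rename $z_{2a-1},z_{2a}$ as $x^{k/2}_a,y^{k/2}_a$. This gives \eqref{omega}.
\end{proof}

\subsection{Completing the proof}
\label{s35}

Let $\bX,\om_\bX,p,n$ be as in Theorem \ref{main}.
\medskip

\noindent{\bf Parts (a)--(d).} Take $A,\bvp,\tp$ from Proposition \ref{atlas}, shrunk so that $A$ has coordinates. The form $\om_\bX$ makes $H^i(\bL_\bX|_p)$ dual to $H^{k-i}(\bL_\bX|_p)$. So by \eqref{isos} and minimality, $A$ has no generators of degree $<k-1$, and has $n$ generators $w_1,\ldots,w_n$ of degree $k-1$.

Let $B$ be the subalgebra generated by $A^0$ and the other generators. Then $B^i=A^i$ for $i\ge k$. Hence $B$ is closed under $\d$, is of standard form and minimal at $\tp$, and has $H^0(B)=H^0(A)$. This proves (a)--(d). These properties persist when we shrink $A$ and $B$ together below.
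\medskip

\noindent{\bf Part (f).} Apply Proposition \ref{exact} to $\bvp^*(\om_\bX)$. The forms $\beta_0,\beta_1$ have internal degree $\ge k$, so they do not involve the $w_j$ and are defined on $B$. Put $\om^0=\dd\beta_1$. By \eqref{beta}, $\om_B=(\om^0,0,\ldots)$ is a closed $2$-form on $\bV$, and $\bvp^*(\om_\bX)\sim\bs i^*(\om_B)$.

The value of $\om^0_\bX$ at $p$ is the sum of a nondegenerate tensor on $\bigoplus_{i=k}^0H^i(\bL_\bX|_p)$ and a term in $H^1(\bL_\bX|_p)\otimes H^{k-1}(\bL_\bX|_p)$. Pulling back to $\bU$ kills the second term, and \eqref{isos} identifies $\bigoplus_{i=k}^0H^i(\bL_\bX|_p)$ with $\Om^1_B|_\tp$. So $\om^0|_\tp$ is nondegenerate on $B$, and Proposition \ref{normal} gives coordinates in which \eqref{omega} holds.

To find $H$, define derivations $\iota_Q,\iota_E$ of $\La^*\Om^1_B$, of total degrees $0$ and $-1$, which vanish on $B$ and satisfy $\iota_Q(\dd b)=\d b$ and $\iota_E(\dd b)=|b|\,b$. Evaluating on $b$ and $\dd b$ gives the graded commutators
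\begin{equation}
[\iota_Q,\dd]=\d,\qquad[\d,\iota_Q]=0,\qquad[\d,\iota_E]=-\iota_Q,
\label{cartan}
\end{equation}
and shows that $[\iota_E,\dd]$ is multiplication by the internal degree. Set
\begin{equation*}
H=\iota_Q\beta_1-\beta_0\in B^{k+1}.
\end{equation*}
Then \eqref{beta} and \eqref{cartan} give
\begin{align*}
\dd H&=\iota_Q\om^0-\d\beta_1-\dd\beta_0=\iota_Q\om^0,\\
\d H&=\iota_Q\d\beta_1=-\iota_Q\dd\beta_0=-\d\beta_0=0.
\end{align*}
By \eqref{omega}, the first equation says that
\begin{equation*}
\dd H=\textstyle\sum_{i,j}\bigl(\dd y^{k+i}_j\,\d x^{-i}_j+\epsilon_i\,\dd x^{-i}_j\,\d y^{k+i}_j\bigr)+2\sum_a\dd z_a\,\d z_a,
\end{equation*}
which is \eqref{hamilton}. Substituting \eqref{hamilton} into $0=\d H=\sum_t\d t\,\frac{\pd H}{\pd t}$ gives twice \eqref{master}. This proves (f).

We also recover the normalized primitive of \cite[Th.~2.10(a)(iv)]{BBBJ}. Put $\Phi=H/k$ and
\begin{equation*}
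\phi=\tfrac1k\,\iota_E\om^0=\tfrac1k\textstyle\sum_{i,j}\bigl((k+i)\,y^{k+i}_j\,\dd x^{-i}_j-i\,\epsilon_i\,x^{-i}_j\,\dd y^{k+i}_j\bigr)+\sum_az_a\,\dd z_a.
\end{equation*}
Then $\d\Phi=0$. As $\d\om^0=\dd\om^0=0$, the commutators involving $\iota_E$ give $\dd\phi=\om^0$ and $\d\phi=-\frac1k\iota_Q\om^0=-\dd\Phi$.
\medskip

\noindent{\bf Part (e).} The homotopy in (f) makes the following square commute:
\begin{equation}
\begin{gathered}
\xymatrix@C=60pt@R=20pt{
\bT_\bU\ar[r]^{\bT_\bvp}\ar[d]_{\om^0\circ\bT_{\bs i}} & \bvp^*(\bT_\bX)\ar[d]^{\bL_\bvp\circ\om^0_\bX}\\
\bs i^*(\bL_\bV)[k]\ar[r]^{\bL_{\bs i}} & \bL_\bU[k].}
\end{gathered}
\label{square}
\end{equation}
Taking fibres of the rows gives a morphism $\chi:\bT_{\bU/\bX}\to\bL_{\bU/\bV}[k-1]$. Both sides are vector bundles of rank $n$, as $\bL_{\bU/\bV}=\Om^1_{A/B}$ is free on the $\dd w_j$. At $\tp$ the connecting morphisms give a commutative square
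\begin{equation*}
\xymatrix@C=50pt@R=16pt{
H^{-1}(\bT_\bX|_p)\ar[r]\ar[d] & H^0(\bT_{\bU/\bX}|_\tp)\ar[d]^{\chi|_\tp}\\
H^{k-1}(\bL_\bU|_\tp)\ar[r] & H^{k-1}(\bL_{\bU/\bV}|_\tp).}
\end{equation*}
The top arrow is an isomorphism by the dual of \eqref{isos}. The left arrow is one by \eqref{isos} and nondegeneracy of $\om_\bX$. The bottom arrow is one because both spaces have basis $\dd w_1,\ldots,\dd w_n$. Hence $\chi$ is invertible at $\tp$, and is an equivalence after shrinking. Shifting by $1-k$ proves (e), and completes the proof of Theorem \ref{main}. \qed
\medskip

The last step shows that \eqref{square} is Cartesian. That is, $\bV\leftarrow\bU\to\bX$ is a Lagrangian correspondence, which is how Park \cite{Park} formulates the result.

\section{An application to d-critical stacks}
\label{s4}

We recall Joyce's definitions in \S\ref{s41}, and prove Corollary \ref{dcrit} in \S\ref{s42}. The idea that the d-critical structure comes from a canonical primitive of the symplectic form is present in \cite[\S 6]{BBJ} and in Kinjo, Park and Safronov \cite{KPS}. The map $\pi$ makes it explicit.

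\subsection{D-critical structures}
\label{s41}

Joyce \cite[\S 2]{Joyc} attaches a sheaf $\mathcal S^0_T$ to each $\K$-scheme $T$ locally of finite type. If $T=\Spec R/I$ with $R$ smooth, then
\begin{equation*}
H^0(\mathcal S^0_T)=\bigl\{h\in\sqrt I/I^2:\dd h\equiv0\bmod I\Om^1_R\bigr\}.
\end{equation*}
Sections pull back along morphisms of schemes, and the pullback is computed by any extension of the morphism to ambient smooth schemes. A section is {\it d-critical} if Zariski locally it is the class of a function $h$ on a smooth scheme with $T=\Crit(h)$.

A {\it d-critical structure} on an Artin stack $X$ consists of d-critical sections $s(T,t)$ for all smooth $t:T\to X$ with $T$ a scheme, compatible with pullback along morphisms over $X$. As $\mathcal S^0_T$ is a sheaf, it suffices to give these for affine $T$. By \cite[Prop.~2.8]{Joyc}, being d-critical is preserved by smooth pullback, and can be checked after a smooth surjective pullback.

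\subsection{Proof of Corollary \ref{dcrit}}
\label{s42}

Let $A$ be as in \S\ref{s33}, and $\om$ a $-1$-shifted closed $2$-form on $\bSpec A$. By Proposition \ref{primitive} there is a unique $h\in\sqrt I\,\hat R$ with $\dd h=-\pi(\om)$. Its class modulo $I^2$ is a section $s(A,\om)$ of $\mathcal S^0$ on $\Spec H^0(A)$.

This section depends only on the homotopy class of $\om$. Indeed, the only monomials of total degree $0$ not killed by $\pi$ are those in the $u_a$ alone. So if $\gamma\in F^2$ has degree $0$, adding $D\gamma$ to $\om$ changes $h$ by $-\pi(\gamma)\in I^2\hat R$.

It is also natural for morphisms of such cdgas. For $h$ is unique, and $\pi$ is natural: it is the continuous algebra map which extends $R\to\hat R$, kills $A^{<0}$, and satisfies $\pi(\dd a)=\dd\pi(a)-\pi(\d a)$ for $a\in A$.

Given a smooth $t:T\to X\subseteq\bX$ with $T$ affine, choose a Tate resolution $A_T$ of $\mathcal O(T)$, and put
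\begin{equation*}
s(T,t)=s\bigl(A_T,t^*(\om_\bX)\bigr).
\end{equation*}
Any morphism $T'\to T$ over $X$ lifts to a morphism $A_T\to A_{T'}$, as $A_T$ is cofibrant. So the $s(T,t)$ are independent of the resolutions, and compatible with pullback.

It remains to check the d-critical condition on the atlases $\varphi:U=t_0(\bU)\to X$ of Theorem \ref{main}. A Tate resolution of the cdga $A$ there maps to both $A$ and $A_U$, so naturality gives $s(U,\varphi)=s(A,\bs i^*(\om_B))$. By \eqref{omega} and \eqref{hamilton}, we have $U=\Crit(H)$ and
\begin{equation*}
-\pi(\om^0)=\textstyle\sum_j\d y^{-1}_j\,\dd x^0_j=\dd H.
\end{equation*}
In characteristic zero $H$ is locally constant on $U^{\rm red}$. After subtracting $H(\tp)$ and shrinking, we may therefore assume $H\in\sqrt I$. Then $h=H$, so $s(U,\varphi)$ is the class of $H$, and is d-critical. \qed

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

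\bibitem{BBBJ} O. Ben-Bassat, C. Brav, V. Bussi and D. Joyce, {\it A `Darboux Theorem' for shifted symplectic structures on derived Artin stacks, with applications}, Geom. Topol. 19 (2015), 1287--1359. arXiv:1312.0090.

\bibitem{Bhat} B. Bhatt, {\it Completions and derived de Rham cohomology}, arXiv:1207.6193, 2012.

\bibitem{BlHe} T. Bloom and M. Herrera, {\it De Rham cohomology of an analytic space}, Invent. Math. 7 (1969), 275--296.

\bibitem{BoGr} E. Bouaziz and I. Grojnowski, {\it A $d$-shifted Darboux theorem}, arXiv:1309.2197, 2013.

\bibitem{BBJ} C. Brav, V. Bussi and D. Joyce, {\it A Darboux theorem for derived schemes with shifted symplectic structure}, J. Amer. Math. Soc. 32 (2019), 399--443. arXiv:1305.6302.

\bibitem{Eise} D. Eisenbud, {\it Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Math. 150, Springer, 1995.

\bibitem{Emma} I. Emmanouil, {\it The cyclic homology of affine algebras}, Invent. Math. 121 (1995), 1--19.

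\bibitem{EuPr} J. Eugster and J.P. Pridham, {\it An introduction to derived (algebraic) geometry}, arXiv:2109.14594, 2021.

\bibitem{FeTs} B.L. Feigin and B.L. Tsygan, {\it Additive K-theory and crystalline cohomology}, Funct. Anal. Appl. 19 (1985), 124--132.

\bibitem{Fu} J. Fu, {\it $(-1)$-Shifted Darboux theorem of derived schemes in characteristic $p>2$}, arXiv:2511.12584, 2025.

\bibitem{Good} T.G. Goodwillie, {\it Cyclic homology, derivations, and the free loopspace}, Topology 24 (1985), 187--215.

\bibitem{Joyc} D. Joyce, {\it A classical model for derived critical loci}, J. Differential Geom. 101 (2015), 289--367. arXiv:1304.4508.

\bibitem{KPS} T. Kinjo, H. Park and P. Safronov, {\it Cohomological Hall algebras for $3$-Calabi--Yau categories}, arXiv:2406.12838, 2024.

\bibitem{Mats} H. Matsumura, {\it Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, {\it Shifted symplectic structures}, Publ. Math. I.H.E.S. 117 (2013), 271--328. arXiv:1111.3209.

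\bibitem{Park} H. Park, {\it Shifted symplectic pushforwards}, arXiv:2406.19192, 2024.

\bibitem{Royt} D. Roytenberg, {\it On the structure of graded symplectic supermanifolds and Courant algebroids}, Contemp. Math. 315 (2002), 169--185.

\bibitem{ToVe} B. To\"en and G. Vezzosi, {\it Homotopical Algebraic Geometry II: Geometric Stacks and Applications}, Mem. Amer. Math. Soc. 193 (2008), no. 902. math.AG/0404373.

\end{thebibliography}
\end{document}
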